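\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\eps}{\varepsilon}

\title{Exact Matrix Completion without a Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Cand\`es and Tao says that nuclear norm minimization recovers a
rank-$r$ matrix with strong incoherence parameter $\mu$ from
$O(\mu^2 nr\log^6 n)$ random entries, where $n$ is the larger dimension. The
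known proofs, including the short ones based on the golfing scheme, construct a
dual certificate.

We give a direct proof, which also replaces $\log^6 n$ by $\log n$. We normalize
the descent directions of the nuclear norm in the entrywise $\ell_1$ norm. A
convexity argument, applied one entry at a time, then bounds the probability of
failure by two moments of a matrix of independent sparse signs, and each moment
is estimated by a short count. The proof is self-contained and uses no
certificate, no splitting of the sample and no concentration inequality.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose that a matrix $M\in\R^{n_1\times n_2}$ of low rank is hidden, apart from
its entries on a random set $\Omega$ of $m$ positions. A table of ratings, in
which each customer has rated a few products, is the standard example. To fill
in the other entries, Cand\`es and Recht \cite{CR} proposed the convex program
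\begin{equation}\label{eq:cvx}
\begin{array}{ll}
\text{minimize} & \quad \|X\|_*\\
\text{subject to} & \quad \PO(X)=\PO(M).
\end{array}
\end{equation}
Here $\|X\|_*$ is the sum of the singular values of $X$, and $\PO$ sets the
entries outside $\Omega$ to zero. We say that \emph{recovery fails} if $M$ is
not the unique solution of \eqref{eq:cvx}.

\subsection{Minimal sampling}

Let $r\ge 1$ be the rank of $M$ and put $n:=\max(n_1,n_2)$. Cand\`es and Tao
showed that no method can complete all incoherent $n\times n$ matrices from a
sparse random sample of size much less than $nr\log n$ \cite[Theorem 1.7]{CT}.
Their main theorem \cite[Theorem 1.2]{CT} is that \eqref{eq:cvx} comes within
logarithmic factors of this limit. The original proof is a long combinatorial
computation, and Gross \cite{Gross} and Recht \cite{Recht} soon found a much
shorter one. The purpose of this paper is to give a simpler proof still.

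\subsection{Main results}

Write the singular value decomposition as $M=\sum_{k=1}^r\sigma_k u_kv_k^*$, and
set
\[
P_U:=\sum_{k=1}^r u_ku_k^*,\qquad P_V:=\sum_{k=1}^r v_kv_k^*,\qquad
E:=\sum_{k=1}^r u_kv_k^*.
\]
Following \cite{CT}, $M$ has the \emph{strong incoherence property} with
parameter $\mu>0$ if the following hold for all row indices $a,a'$ and column
indices $b,b'$.
\begin{description}
\item[A1] $\bigl|(P_U)_{aa'}-\frac{r}{n_1}1_{a=a'}\bigr|\le\mu\frac{\sqrt r}{n_1}$
and $\bigl|(P_V)_{bb'}-\frac{r}{n_2}1_{b=b'}\bigr|\le\mu\frac{\sqrt r}{n_2}$.
\item[A2] $|E_{ab}|\le\mu\sqrt{r/(n_1n_2)}$.
\end{description}
The squares of the entries of $E$ sum to $r$, so \textbf{A2} forces $\mu\ge1$.

\begin{theorem}[Matrix completion I]\label{thm:main1}
Let $M\in\R^{n_1\times n_2}$ be a fixed matrix of rank $r$ with the strong
incoherence property with parameter $\mu$. Let $\Omega$ be uniformly distributed
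among the sets of $m$ positions. If
\begin{equation}\label{eq:main}
m\ge 5600\,\mu^2 nr\log n,
\end{equation}
then $M$ is the unique solution of \eqref{eq:cvx} with probability at least
$1-n^{-3}$.
\end{theorem}

This contains both recovery theorems of \cite{CT}. Their Theorem 1.2 assumes
$m\ge C\mu^2nr\log^6n$. Their Theorem 1.1, in its form for general rank, assumes
$m\ge C\mu^4nr^2\log^2n$. Either condition implies \eqref{eq:main} when $C$ is a
large enough numerical constant.

The proof uses only the diagonal part of \textbf{A1}, and it gives an
exponential bound on the probability of failure.

\begin{theorem}[Matrix completion II]\label{thm:main2}
Let $M\in\R^{n_1\times n_2}$ be a fixed matrix of rank $r$, and let $\gamma\ge1$
be such that for all $a,b$,
\begin{equation}\label{eq:gamma}
(P_U)_{aa}\le\frac{\gamma r}{n_1},\qquad
(P_V)_{bb}\le\frac{\gamma r}{n_2},\qquad
E_{ab}^2\le\frac{\gamma r}{n_1n_2}.
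\end{equation}
If $\Omega$ is uniformly distributed among the sets of $m$ positions, then
\begin{equation}\label{eq:tail}
\P(\text{recovery fails})\le 6n^2\exp\Bigl(-\frac{m}{350\,\gamma nr}\Bigr).
\end{equation}
\end{theorem}

Theorem \ref{thm:main1} follows at once. Since $r+\mu\sqrt r\le2\mu^2r$, strong
incoherence gives \eqref{eq:gamma} with $\gamma=2\mu^2$. Under \eqref{eq:main}
the right side of \eqref{eq:tail} is then at most $6n^{-6}$. This is at most
$n^{-3}$ when $n\ge2$, and there is nothing to prove when $n=1$.

\subsection{Comparison with other works}

\subsubsection{Dual certificates}

The proofs of exact recovery that we know all build a matrix supported on
$\Omega$ that is, exactly or approximately, a subgradient of the nuclear norm at
$M$. In \cite{CR,CT} this certificate solves a least squares problem and is
expanded in a Neumann series. The golfing scheme of Gross \cite{Gross} builds it
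instead by successive corrections, each made with a fresh batch of samples.

Recht's version of golfing \cite{Recht} is the simplest earlier proof known to
us. It assumes \eqref{eq:gamma} and needs $O(\gamma nr\log^2n)$ samples. It rests
on the noncommutative Bernstein inequality and on four probabilistic estimates:
a near-isometry on the tangent space, a bound on repeated samples, a spectral
norm bound and an entrywise contraction. These drive an iteration over about
$\log n$ batches, and a further argument shows that the resulting approximate
certificate is enough. We keep analogues of the spectral and entrywise
estimates, but need each only once, and only for a matrix of independent signs.
The other two estimates, the iteration and the approximation argument are all
replaced by the convexity argument of Section \ref{sec:escape}.

Later work removed the assumption on $E$. Suppose that only the first two bounds
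in \eqref{eq:gamma} hold, with a parameter $\mu_0$ in place of $\gamma$. Chen
\cite{Chen} showed that $O(\mu_0nr\log^2n)$ samples suffice, and Ding and Chen
\cite{DC} reduced this to $O(\mu_0nr\log n\log(2\mu_0r))$. Very recently Hariri
\cite{Hariri} and Yan et al.\ \cite{Yan} reached the optimal order
$\mu_0nr\log n$, with certificates analyzed by trace moments and by
$U$-statistics respectively. Thus the rate \eqref{eq:main} is already known, by
longer arguments. Our contribution is the proof.

\subsubsection{Descent cones and Rademacher averages}

For Gaussian measurements one can avoid certificates. Gordon's escape theorem
\cite{Gordon} shows directly that the null space of the measurements misses the
cone of descent directions \cite{RV,CRPW}. That method normalizes the cone in
the Euclidean norm, and the survey \cite{Fuchs} describes the difficulties it
meets in problems that require incoherence, such as ours. Rademacher averages
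and spectral norms of sparse sign matrices have also been used for matrix
completion \cite{SS,NW}. There they give approximate recovery for matrices with
controlled entries.

The closest argument to ours comes from another subject. It is Talagrand's
method for embedding subspaces of $L_1$ by sampling coordinates
\cite{Talagrand}, in the form given by Cohen and Peng \cite{CP}. They compare
the sampling error with a Rademacher process on the $\ell_1$ unit sphere of the
subspace, and bound that process by the largest coordinate of a projected sign
vector. We apply this idea to a descent cone in place of a subspace.

\subsection{Notation}

Put $N:=n_1n_2$. We write $\|X\|$ for the spectral norm,
$\ip XY:=\trace(X^*Y)$ for the inner product and $\|X\|_F$ for the associated
norm. The norms
\[
\|X\|_1:=\sum_{a,b}|X_{ab}|,\qquad \|X\|_\infty:=\max_{a,b}|X_{ab}|
\]
are entrywise. We use the inequalities $|\ip XY|\le\|X\|_\infty\|Y\|_1$ and
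$|\ip XY|\le\|X\|\,\|Y\|_*$. The operators
\[
\PT(X):=P_UX+XP_V-P_UXP_V,\qquad \PTp(X):=(I-P_U)X(I-P_V)
\]
are complementary orthogonal projections on $\R^{n_1\times n_2}$, and the range
$T$ of the first is the tangent space. Logarithms are natural, and the supremum
of an empty family of nonnegative numbers is zero.

\section{Strategy and Novelty}

This section derives Theorem \ref{thm:main2} from two estimates, which are
proved in Sections \ref{sec:escape} and \ref{sec:moments}. We work in the
\emph{Bernoulli model}, where the positions belong to $\Omega$ independently,
each with probability
\[
p:=\frac{m}{2N}\le\frac12 .
\]
The Appendix checks that passing to the uniform model at most doubles the
probability of failure.

\subsection{Descent directions}

Consider the deterministic set
\begin{equation}\label{eq:K}
K:=\bigl\{H\in\R^{n_1\times n_2}:\ \|H\|_1=1,\ \ \|\PTp(H)\|_*\le\|E\|_\infty\bigr\}.
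\end{equation}

\begin{lemma}[Failure produces an element of $K$]\label{lem:descent}
If recovery fails, then some $H\in K$ vanishes on $\Omega$.
\end{lemma}

\begin{proof}
If recovery fails, there is an $H\ne0$ that vanishes on $\Omega$ and satisfies
$\|M+H\|_*\le\|M\|_*$. Let $W$ be obtained from $\PTp(H)$ by replacing its
nonzero singular values by $1$. The column and row spaces of $W$ are orthogonal
to those of $M$. Hence $\|E+W\|\le1$, $\ip WM=0$ and
$\ip WH=\|\PTp(H)\|_*$. It follows that
\[
\|M\|_*\ge\|M+H\|_*\ge\ip{E+W}{M+H}=\|M\|_*+\ip EH+\|\PTp(H)\|_* .
\]
Thus $\|\PTp(H)\|_*\le-\ip EH\le\|E\|_\infty\|H\|_1$, and $H/\|H\|_1$ lies in
$K$.
\end{proof}

Linear functionals are easy to bound on $K$. For any matrix $S$ and any
$H\in K$,
\begin{equation}\label{eq:width}
|\ip SH|=\bigl|\ip{\PT(S)}{H}+\ip{S}{\PTp(H)}\bigr|
\le\|\PT(S)\|_\infty+\|E\|_\infty\|S\| .
\end{equation}

\subsection{Key estimates}

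From now on $S$ is a random $n_1\times n_2$ matrix, independent of $\Omega$,
whose entries are independent with
\[
\P(S_{ab}=1)=\P(S_{ab}=-1)=p,\qquad \P(S_{ab}=0)=1-2p .
\]
The first estimate has nothing to do with low rank.

\begin{theorem}[Escape bound]\label{thm:escape}
Let $0<p\le1/2$, and let $K$ be any fixed set of matrices $H$ with $\|H\|_1=1$.
In the Bernoulli model, for every integer $q\ge1$,
\[
\P(\text{some }H\in K\text{ vanishes on }\Omega)
\le p^{-2q}\,\E\sup_{H\in K}\ip SH^{2q}.
\]
\end{theorem}

The second estimate controls the two terms on the right of \eqref{eq:width}. Put
$\tau:=2\gamma nr/N$. All that we need from \eqref{eq:gamma} is
\begin{equation}\label{eq:tau}
\|\PT(e_ae_b^*)\|_F^2\le\tau\ \text{ for all }a,b,\qquad
n\|E\|_\infty^2\le\tau,\qquad n\tau\ge1 .
\end{equation}
The first of these holds because
$\|\PT(e_ae_b^*)\|_F^2=\ip{e_ae_b^*}{\PT(e_ae_b^*)}\le(P_U)_{aa}+(P_V)_{bb}$.
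The other two are immediate.

\begin{theorem}[Moment bounds]\label{thm:moments}
If $q\ge1$ is an integer with $q\tau\le2p$, then
\[
\E\|\PT(S)\|_\infty^{2q}\le N(8pq\tau)^q,\qquad
\E\|S\|^{2q}\le n(8pqn)^q .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take $q:=\lfloor m/(350\gamma nr)\rfloor$. We may assume that $q\ge1$, since
otherwise the right side of \eqref{eq:tail} exceeds $1$. Then
\[
\frac{32q\tau}{p}=\frac{128\,q\gamma nr}{m}\le\frac{128}{350}<\frac1e ,
\]
and in particular $q\tau\le2p$. By Lemma \ref{lem:descent}, Theorem
\ref{thm:escape} and \eqref{eq:width}, the probability of failure in the
Bernoulli model is at most
\[
p^{-2q}\,\E\bigl(\|\PT(S)\|_\infty+\|E\|_\infty\|S\|\bigr)^{2q}
\le p^{-2q}\,2^{2q-1}\bigl(\E\|\PT(S)\|_\infty^{2q}+\|E\|_\infty^{2q}\E\|S\|^{2q}\bigr).
\]
By Theorem \ref{thm:moments} and the bound $n\|E\|_\infty^2\le\tau$, this is at
most
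\[
\frac{N+n}{2}\Bigl(\frac{32q\tau}{p}\Bigr)^q\le n^2e^{-q}.
\]
In the uniform model the probability of failure is therefore at most
$2n^2e^{-q}$. Since $q>m/(350\gamma nr)-1$ and $2e<6$, this gives
\eqref{eq:tail}.
\end{proof}

\subsection{Novelty}

The tools are classical. Lemma \ref{lem:descent} comes from the usual
subgradient inequality for the nuclear norm. Up to constants, Theorem
\ref{thm:escape} follows from symmetrization and the contraction principle
\cite[Lemma 6.3 and Theorem 4.12]{LT}, and our proof merges these two steps by
adapting the standard coordinatewise proof of contraction. The counts behind
Theorem \ref{thm:moments} are a crude form of the moment method, with walks
encoded in the manner of F\"uredi and Koml\'os \cite{FK}.

What we believe to be new is that these tools give exact recovery once the
descent cone is normalized as in \eqref{eq:K}. The $\ell_1$ norm does three
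jobs. It is dual to the entrywise bound on $E$, which gives Lemma
\ref{lem:descent}. It is dual to the entrywise bound on $\PT(S)$, which gives
\eqref{eq:width}. And it is a sum of Lipschitz functions of the entries, so that
Theorem \ref{thm:escape} does not need the entries of $H$ to be spread out.
Injectivity of $\PO$ on $T$ needs no separate proof, because $K$ contains the
$\ell_1$ unit sphere of $T$. The second logarithm in \cite{Recht} disappears
because the sample is not divided into batches.

\section{The escape bound}\label{sec:escape}

We prove Theorem \ref{thm:escape} by passing from $\ip SH$ to a multiple of
$\|H\|_1$, one entry at a time. Number the positions $1,\dots,N$ and put
$\theta:=p/(1-p)$, so that $p\le\theta\le1$.

If $g:\R\to\R$ is convex and $\eps\in\{-1,1\}$, then
$g(\eps\theta)\le\theta g(\eps)+(1-\theta)g(0)$. Hence, for any position $k$,
\begin{equation}\label{eq:one}
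p\,g(-\eps)+(1-p)\,g(\eps\theta)\le p\,g(-\eps)+p\,g(\eps)+(1-2p)\,g(0)=\E g(S_k).
\end{equation}

For $0\le k\le N$, let $K_k$ be the set of those $H\in K$ that vanish on
$\Omega\cap\{1,\dots,k\}$, and define
\[
\Phi_k:=\sup_{H\in K_k}\Bigl(\theta\sum_{i\le k}|H_i|+\sum_{i>k}S_iH_i\Bigr)^{2q}.
\]
Then $\Phi_0=\sup_{H\in K}\ip SH^{2q}$. At the other end, $\Phi_N$ equals
$\theta^{2q}$ if some $H\in K$ vanishes on $\Omega$, and equals $0$ otherwise.
Since $\theta\ge p$, it suffices to show that $\E\Phi_k\le\E\Phi_{k-1}$ for
$1\le k\le N$.

Condition on $\Omega\cap\{1,\dots,k-1\}$ and on $S_{k+1},\dots,S_N$. This fixes
the function
\[
g(s):=\sup_{H\in K_{k-1}}\Bigl(\theta\sum_{i<k}|H_i|+sH_k+\sum_{i>k}S_iH_i\Bigr)^{2q},
\]
which is finite and, as a supremum of convex functions, convex. We have
$\Phi_{k-1}=g(S_k)$. Choose the sign $\eps$ so that
$g(\eps\theta)=\max(g(\theta),g(-\theta))$. There are two cases.
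\begin{itemize}
\item If $k\notin\Omega$, then $K_k=K_{k-1}$. For each $H$, the term
$\theta|H_k|$ is either $\theta H_k$ or $-\theta H_k$. Hence
$\Phi_k\le g(\eps\theta)$.
\item If $k\in\Omega$, then every $H\in K_k$ lies in $K_{k-1}$ and has $H_k=0$.
Hence $\Phi_k\le g(s)$ for every $s$, and in particular $\Phi_k\le g(-\eps)$.
\end{itemize}
Both $S_k$ and the event $\{k\in\Omega\}$ are independent of the variables on
which we conditioned. So the conditional expectation of $\Phi_k$ is at most the
left side of \eqref{eq:one}, and that of $\Phi_{k-1}$ equals the right side.
This proves Theorem \ref{thm:escape}. \qed

\section{Moments}\label{sec:moments}

We now prove Theorem \ref{thm:moments}. Call a list $(f_1,\dots,f_{2q})$ of
positions \emph{even} if each position occurs in it an even number of times. An
even list contains at most $q$ distinct positions. If it contains $d$ of them,
then $\E S_{f_1}\cdots S_{f_{2q}}=(2p)^d$. For a list that is not even, this
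expectation is zero. Both counts below end with the inequality
\begin{equation}\label{eq:binom}
\sum_{d=1}^q\binom{2q}{d}x^dy^{2q-d}\le(4xy)^q\qquad(0\le y\le x),
\end{equation}
which holds because $x^dy^{2q-d}\le(xy)^q$ for $d\le q$ and the binomial
coefficients sum to at most $4^q$.

\subsection{The entrywise norm}

The $(a,b)$ entry of $\PT(S)$ is $\ip cS$, where $c:=\PT(e_ae_b^*)$. By
\eqref{eq:tau} and Cauchy--Schwarz,
\[
\sum_f c_f^2\le\tau,\qquad
|c_{a'b'}|=\bigl|\ip{\PT(e_ae_b^*)}{\PT(e_{a'}e_{b'}^*)}\bigr|\le\tau .
\]
Expand $\E\ip cS^{2q}$ as a sum over even lists. An even list with $d$ distinct
positions is determined by the $d$ times at which a position first appears, by
those positions $h_1,\dots,h_d$, and by a choice among at most $q$ earlier
positions at each of the other $2q-d$ times. Each $h_j$ occurs at least twice,
so the list contributes at most
$(2p)^d\,\tau^{2q-2d}\,c_{h_1}^2\cdots c_{h_d}^2$. Summing over $h_1,\dots,h_d$
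and applying \eqref{eq:binom} with $q\tau\le2p$ gives
\[
\E\ip cS^{2q}\le\sum_{d=1}^q\binom{2q}{d}(2p)^d(q\tau)^{2q-d}\le(8pq\tau)^q .
\]
Adding these bounds over the $N$ entries proves the first estimate.

\subsection{The spectral norm}

We have
\[
\|S\|^{2q}\le\trace\bigl((SS^*)^q\bigr)
=\sum_{a_1,b_1,\dots,a_q,b_q}S_{a_1b_1}S_{a_2b_1}S_{a_2b_2}\cdots S_{a_qb_q}S_{a_1b_q}.
\]
Each term is a closed walk $a_1,b_1,a_2,\dots,b_q,a_1$ of $2q$ steps in the
complete bipartite graph on the rows and columns. The edges of this graph are
the positions, and only walks with an even list of edges contribute to the
expectation.

Call a step \emph{new} if it arrives at a vertex not visited before. The new
steps use distinct edges. A contributing walk with $d$ new steps therefore has
$1\le d\le q$, and it contributes at most $(2p)^d$. Such a walk is determined by
its starting row (at most $n$ choices), the times of its new steps, the end of
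each new step (at most $n$ choices each), and the end of each other step (at
most $q$ choices each, as the walk has at most $q$ vertices on either side). By
\eqref{eq:tau} we have $q\le2p/\tau\le2pn$, so \eqref{eq:binom} gives
\[
\E\|S\|^{2q}\le n\sum_{d=1}^q\binom{2q}{d}(2pn)^dq^{2q-d}\le n(8pqn)^q .
\]
This proves the second estimate. \qed

\section{Discussion}

For bounded $\mu$, the condition \eqref{eq:main} has the same order as the lower
bound of \cite{CT}. We have made no attempt to optimize the constant.

Like the proofs in \cite{CT,Recht}, ours uses an entrywise bound on $E$, and it
does not recover the results of \cite{Chen,DC,Hariri,Yan}, which dispense with
one. For example, if $M$ is positive semidefinite then $E=P_U$, so
\eqref{eq:gamma} forces $\gamma\ge r$ and Theorem \ref{thm:main2} requires a
number of samples quadratic in the rank. It would be interesting to know whether
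another normalization of the descent cone removes this restriction with as
little work.

\section{Appendix}

\subsection{From the Bernoulli model to the uniform model}

We include the standard comparison, a variant of the one in the appendix of
\cite{CT}. Let $\varphi(k)$ be the probability of failure when $\Omega$ is a
uniformly random set of $k$ positions. Enlarging $\Omega$ shrinks the feasible
set of \eqref{eq:cvx} without removing $M$, so $\varphi$ is nonincreasing. In
the Bernoulli model with $p=m/(2N)$, the set $\Omega$ is uniform given its size.
That size has mean $m/2$, so $\P(|\Omega|\le m)\ge1/2$ by Markov's inequality.
The probability of failure in the Bernoulli model is therefore
\[
\E\varphi(|\Omega|)\ge\varphi(m)\,\P(|\Omega|\le m)\ge\tfrac12\varphi(m).
\]

\end{document}
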